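\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\def\rr{{\mathbb R}}
\def\co{\colon\thinspace}
\def\cala{\mathcal{A}}
\def\calc{\mathcal{C}}
\def\calh{\mathcal{H}}
\def\cs{\mathbin{\#}}
\def\U{\Upsilon}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Plumbing and concordance to alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulo alternating knots, topologically slice knots generate a group of infinite rank under smooth concordance, and it has free subgroups of infinite rank whose nontrivial elements are arbitrarily far from every alternating knot. We give a short proof of this theorem of Friedl, Livingston and Zentner. The Floer homology of cable knots, which underlies the earlier arguments, is replaced by a plumbing construction and a Seifert matrix.
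\end{abstract}

\maketitle

\section{Introduction}

Let $\calc$ be the smooth knot concordance group. We write $\calc_a$ for the span of the alternating knots and $\calc_{ts}$ for the subgroup of topologically slice knots. The purpose of this note is to give a simpler proof of the main result of Friedl-Livingston-Zentner~\cite[Theorem~2]{flz}.

\begin{theorem}\label{theorem:main}
Given an integer $N>0$, the group $\calc/\calc_a$ contains a free abelian subgroup $\calh_N$ of infinite rank for which the following hold.
\begin{enumerate}
\item No knot representing a nonzero element of $\calh_N$ can be joined to an alternating knot by a cobordism of genus less than $N$.
\item Each element of $\calh_N$ has a topologically slice representative. Consequently, the group $\calc_{ts}/(\calc_{ts}\cap\calc_a)$ is not finitely generated.
\end{enumerate}
\end{theorem}

One sequence of knots will serve for all $N$. As in~\cite{flz}, we write $\cala_g(K)$ for the smallest genus among smooth oriented cobordisms joining $K$ to alternating knots.

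\begin{theorem}\label{theorem:sequence}
There are knots $K_1,K_2,\ldots$, each with Alexander polynomial one, such that
$$\cala_g(K)\ge m\,|a_m|$$
whenever $K$ represents the class $a_1K_1+\cdots+a_mK_m$ in $\calc/\calc_a$.
\end{theorem}

The obstruction used in~\cite{flz}, which builds on work of Abe~\cite{abe} and Feller-Pohlmann-Zentner~\cite{fpz}, is the failure of the Ozsv\'ath-Stipsicz-Szab\'o function $\U_K(t)$ to be linear on $[0,1]$. We use the same obstruction and the same triangular argument for independence. The difficulty lies in finding topologically slice knots for which linearity fails arbitrarily close to $t=0$. In~\cite{flz} these come from cables of the Whitehead double of the trefoil, by way of a computation in~\cite{oss} that uses bordered Floer homology. Kim-Park~\cite{kim-park} carried out a computation for other cables, which have polynomial one. The shortest earlier route we know is through the families of Chen~\cite{chen} and Feller-Park-Ray~\cite{fpr}. It requires a cabling formula for $\tau$ and Chen's cabling inequality for $\U$, which is proved by comparing filtrations on a Heegaard diagram.

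Here nothing is needed about the Floer homology of cables or doubles. Torus knots already exhibit the required failure of linearity, and we transfer it to topologically slice knots. Plumbing a zero-framed trefoil annulus across each band of the genus $g$ fiber surface of a positive torus knot makes the Alexander polynomial trivial. It also raises $\tau$ by $g$, the most that the resulting genus $g$ cobordism permits, and so the nonlinearity of $\U$ survives. Besides Freedman's theorem and the basic properties of $\U$, the proof uses two standard facts about quasipositive surfaces, stated in Section~\ref{section:plumbing}.

Both halves of this step have precedents. The construction is modeled on Rudolph's treatment of Whitehead doubles~\cite[Lemmas~1 and~2]{rudolph-slice}, where such an annulus is plumbed to a Hopf band. Zero-framed knotted bands were also used by Rudolph~\cite{rudolph1} and Borodzik-Feller~\cite{borodzik-feller} to realize Seifert forms and topological concordance classes by quasipositive surfaces. The comparison of $\U$ across a cobordism for which the $\tau$ bound is sharp appears in work of Wang~\cite{wang} and Feller-Krcatovich~\cite{feller-krcatovich}. Closest to our use of it is~\cite{fpr}, where early singularities of $\U$ are passed from knots to certain winding number one satellites. What appears to be new is the passage from torus knots to polynomial one knots.

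\section{Homomorphisms that vanish on alternating knots}\label{section:homomorphisms}

We recall the following properties of the invariants $\tau$ and $\U$, from~\cite{os} and from~\cite[Section~1]{oss}. Throughout, $t\in(0,1]$.
\begin{itemize}
\item Both $\tau(K)$ and $\U_K(t)/t$ define homomorphisms $\calc\to\rr$ that are bounded in absolute value by the four-genus $g_4(K)$. Applying this to $K\cs -J$, we see that each changes by at most $g$ across a genus $g$ cobordism from $K$ to $J$.\vskip.05in
\item The function $\U_K$ is piecewise linear with finitely many pieces, $\U_K(0)=0$, and its initial slope is $-\tau(K)$.\vskip.05in
\item If $K$ is alternating, then $\U_K$ is linear on $[0,1]$.
\end{itemize}
Define a homomorphism $\psi_t\co\calc\to\rr$ by
$$\psi_t(K)=\U_K(t)/t+\tau(K).$$

\begin{lemma}\label{lemma:psi}
$(1)$ For each knot $K$, we have $\psi_t(K)=0$ for all sufficiently small $t$. $(2)$ Each $\psi_t$ vanishes on $\calc_a$, and $|\psi_t(K)|\le 2\cala_g(K)$ for all $K$.
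\end{lemma}

\begin{proof}
If $\U_K$ is linear on $[0,t]$, then $\U_K(t)=-\tau(K)t$ and $\psi_t(K)=0$. This gives (1) and the vanishing on $\calc_a$. Across a genus $g$ cobordism $\psi_t$ changes by at most $2g$, which gives the inequality.
\end{proof}

The only knots for which we compute anything about $\U$ directly are torus knots.

\begin{lemma}\label{lemma:torus}
For $n\ge2$ and $t\in(0,1]$, we have $\psi_t(T(n,n+1))\ge n-2/t$.
\end{lemma}

\begin{proof}
Write the symmetrized Alexander polynomial of a positive torus knot $T$ as $\sum_k(-1)^kz^{\alpha_k}$, with $\alpha_0>\alpha_1>\cdots$. According to~\cite[Theorem~1.15]{oss},
$$\U_T(t)=\max_i\Big(-t\alpha_{2i}-2\sum_{0\le j<i}(\alpha_{2j}-\alpha_{2j+1})\Big).$$
In particular, the initial slope shows that $\tau(T)=\alpha_0$. Up to a power of $z$, the polynomial of $T=T(n,n+1)$ is
$$\frac{(1-z)(1-z^{n(n+1)})}{(1-z^n)(1-z^{n+1})}\equiv 1-z+z^n \pmod{z^{n+1}}.$$
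By symmetry, $\alpha_1=\alpha_0-1$ and $\alpha_2=\alpha_0-n$. The term $i=1$ now gives $\U_T(t)\ge -t(\tau(T)-n)-2$, as desired.
\end{proof}

\section{Plumbing and polynomial one knots}\label{section:plumbing}

By Rudolph's characterization~\cite{rudolph3}, which we take as the definition, a Seifert surface is {\it quasipositive} if it is isotopic to a $\pi_1$--injective subsurface of the fiber surface of a positive torus knot. The fiber surfaces themselves are examples. Another is a collar $A$ of the boundary in the fiber surface of $T(2,3)$. Since the core of the annulus $A$ bounds in that surface, $A$ is zero-framed.

Let $\gamma$ be a properly embedded arc in a Seifert surface $F$, with rectangular neighborhood $Q$. Choose a three-ball $B$ on the positive side of $F$ with $B\cap F=Q\subset\partial B$. Place a copy of $A$ in $B$ so that it meets $\partial B$ exactly in $Q$, with matching orientation, and so that $Q$ is a segment of the annulus, traversed by the core along $\gamma$. The union of $F$ and this annulus is a {\it plumbing of $A$ to $F$ along $\gamma$}. We use two facts.
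\begin{itemize}
\item A plumbing of two quasipositive surfaces is quasipositive (Rudolph~\cite{rudolph5}).\vskip.05in
\item If a knot $K$ bounds a quasipositive surface of genus $g$, then $\tau(K)=g$ (Livingston~\cite[Theorem~4]{livingston}).
\end{itemize}

\begin{lemma}\label{lemma:plumb}
For every positive torus knot $T$, there is a knot $K$ with Alexander polynomial one such that $\psi_t(K)\ge\psi_t(T)$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
Let $F$ be the fiber surface of $T$, of genus $g$, viewed as a disk with $2g$ bands. Let $\gamma_i$ be the cocore of the $i$th band, and let $x_i$ be a closed curve on $F$ that runs once over that band and over no other. Using disjoint balls $B_1,\ldots,B_{2g}$, plumb a copy of $A$ to $F$ along each $\gamma_i$, and call its core $y_i$. The result is a connected quasipositive surface $G$, and $x_1,\ldots,x_{2g},y_1,\ldots,y_{2g}$ is a basis of $H_1(G)$.

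Consider the Seifert form $\theta(u,v)=\lk(u,v^+)$ of $G$. The push-off $y_j^+$ lies in the interior of the ball $B_j$, and no basis curve other than $y_j$ meets that interior. Since $A$ is zero-framed, it follows that $\theta(u,y_j)=0$ for every $u$. Therefore $\theta(y_j,x_i)=\theta(y_j,x_i)-\theta(x_i,y_j)$ is the intersection number of these two curves, which is $\delta_{ij}$ once the $y_j$ are suitably oriented. Thus, if $V$ is the Seifert matrix of $F$, that of $G$ is
$$M=\begin{pmatrix}V&0\\ I&0\end{pmatrix},\qquad\text{and}\qquad
\det(M-zM^{\sf T})=\det\begin{pmatrix}V-zV^{\sf T}&-zI\\ I&0\end{pmatrix}=z^{2g}.$$
Setting $z=1$ shows that the intersection form of $G$ is nonsingular. Hence $K=\partial G$ is connected and $G$ has genus $2g$. The same determinant shows that $K$ has Alexander polynomial one.

Since $F$ and $G$ are quasipositive,
$$\tau(K)=2g=\tau(T)+g.$$
Shrink $F$ slightly, so that it lies in the interior of $G$. Then $G\setminus\operatorname{int}F$ has genus $g$, and pushing it into $S^3\times[0,1]$ yields a cobordism from $T$ to $K$. Hence
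$$\U_K(t)/t\ge\U_T(t)/t-g.$$
Adding the last two displays completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{theorem:main} and~\ref{theorem:sequence}; a sequence of topologically slice knots}

\subsection{Proof of Theorem~\ref{theorem:sequence}}
Let $m\ge1$, and suppose that $K_i$ has been chosen for all $i<m$. By Lemma~\ref{lemma:psi}(1), there is a $t_m\in(0,1]$ with $\psi_{t_m}(K_i)=0$ for all $i<m$. Choose an integer $n\ge 2m+2/t_m$, and let $K_m$ be the knot that Lemma~\ref{lemma:plumb} provides for $T(n,n+1)$. By Lemma~\ref{lemma:torus}, $\psi_{t_m}(K_m)\ge 2m$.

If $K$ represents $a_1K_1+\cdots+a_mK_m$ in $\calc/\calc_a$, then Lemma~\ref{lemma:psi}(2) gives
$$2\cala_g(K)\ge|\psi_{t_m}(K)|=|a_m|\,\psi_{t_m}(K_m)\ge 2m\,|a_m|,$$
as claimed. \qed

\subsection{Proof of Theorem~\ref{theorem:main}}
Let $\calh_N\subset\calc/\calc_a$ be the span of $\{K_m\}_{m\ge N}$. In a nontrivial linear combination of these knots, the last nonzero coefficient has index $m\ge N$. By Theorem~\ref{theorem:sequence}, every knot representing the combination has $\cala_g\ge N$. In particular, the unknot does not represent it. Thus $\{K_m\}_{m\ge N}$ is a basis of $\calh_N$, and (1) holds.

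Knots with Alexander polynomial one are topologically slice, by Freedman's theorem~\cite{freedman},~\cite[Theorem~11.7B]{freedman-quinn}. So $\calh_N$ lies in the image of $\calc_{ts}$ in $\calc/\calc_a$. This image is isomorphic to $\calc_{ts}/(\calc_{ts}\cap\calc_a)$, and (2) follows. \qed

\vskip.1in
\noindent{\bf Note.} The two variants of Theorem~\ref{theorem:main} given in~\cite{flz} follow as well. Resolving a double point of an immersed concordance raises the genus by one, so a generic singular concordance from a knot representing a nonzero element of $\calh_N$ to an alternating knot has at least $N$ double points. Also, $\U_K$ is linear on $[0,1]$ for quasi-alternating $K$, by~\cite[Theorem~1.14]{oss}, so the proof applies unchanged with quasi-alternating knots in place of alternating ones.

\section{Questions}

Lemma~\ref{lemma:plumb} bounds $\psi_t(K)$ only from below. It does not locate the first singularity of $\U_K$, and for that reason we passed to a subsequence of the torus knots. The argument does not decide whether this is necessary.

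\begin{question}
For each $n\ge3$, let $L_n$ be a knot obtained from $T(n,n+1)$ by the construction of Lemma~\ref{lemma:plumb}. Must the knots $L_n$ be linearly independent modulo $\calc_a$?
\end{question}

\end{document}
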